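\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dif}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

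\title{Hierarchical voting on the two-dimensional Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sites of a square of side $N=b^n$ vote according to whether a two-dimensional discrete Gaussian free field exceeds a given level. The votes are passed up through nested blocks by majority, or by any monotone rule in which no single row or column can overrule the rest. Let $M_n$ be the level at which the outcome changes; for majority, this is the iterated median of the field. We prove that $M_n-c_*n$ converges in distribution, at a polynomial rate in $N$, for a constant $c_*$ that vanishes for odd rules. There is no logarithmic correction.

We also show that the limit is a function of the continuum field. For every planar log-correlated Gaussian field with a smooth covariance remainder, the centered values of the mollified field converge in probability, and the limit does not depend on the mollifier. This answers, for these rules and fields, a question of Dunlap and Ryzhik.
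\end{abstract}

\section{Introduction}

Fix an integer $b\ge3$. Divide $S=[0,1)^2$ into $b\times b$ congruent half-open squares, its \emph{children}, divide each child in the same way, and stop after $n$ generations. Put $N=b^n$. The $N^2$ squares of the last generation are the \emph{leaves}, and we identify each leaf with its lower left corner. Given a real function $X$ on the leaves and a level $a\in\RR$, the leaf $x$ votes $\sgn(X(x)-a)$. Every other square obtains its vote from those of its children through a fixed increasing rule $\mathsf F\colon\{-1,1\}^{b\times b}\to\{-1,1\}$. We assume throughout that
\begin{equation}\label{eq:H}\tag{H}
\parbox{0.8\textwidth}{if all the children outside one row, or all the children outside one column, cast the same vote, then the parent casts that vote.}
\end{equation}

\begin{example}
The main case is majority voting with $b$ odd. More generally, the rule ``vote $1$ if at least $r$ children do'' satisfies \eqref{eq:H} when $b<r\le b^2-b$. So does the majority of the three row majorities when $b=3$, which is two generations of the ternary rule of \cite{EFP}.
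\end{example}

Each square $Q$ has a \emph{value} $M_Q(X)$ such that it votes $1$ when $a<M_Q(X)$ and $-1$ when $a>M_Q(X)$. The value of a square is a maximum of minima of the values of its children. For majority it is their median. The map $X\mapsto M_Q(X)$ is increasing and commutes with the addition of constants, so it is $1$-Lipschitz in the supremum norm.

If $X$ is a branching random walk, the distribution function of $M_S(X)$ satisfies a closed recursion, the discrete counterpart of a reaction-diffusion equation \cite{EFP,AHR,KRZ}. Dunlap and Ryzhik \cite[\S1.1]{DR} studied convergence in distribution of such values for a branching Brownian motion. They asked for analogues for nonlinear functionals of Gaussian fields, in the way that the theory of the maximum has been extended to the two-dimensional Gaussian free field and other log-correlated fields. For these fields there is no closed recursion, since adjacent squares are correlated at every scale along their common side.

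Let $D=(-1,2)^2$. Let $\phi_N$ be the discrete Gaussian free field on $ND\cap\ZZ^2$ with zero boundary values, whose covariance is the inverse of the operator $v\mapsto\sum_{y\sim x}(v(x)-v(y))$. We write $d_{\mathrm W}$ for the $1$-Wasserstein distance between laws. Our first result gives the limit law.

\begin{thm}\label{thm:discrete}
Let $M_n=M_S(\phi_N(N\,\cdot))$. There are constants $c_*\in\RR$ and $c,C>0$, depending only on the rule, and a random variable $M_\infty$, such that for all $n\ge1$ and $t\ge0$,
\[
\PP(|M_n-c_*n|>t)\le C\e^{-ct}\qquad\text{and}\qquad d_{\mathrm W}(M_n-c_*n,M_\infty)\le CN^{-c}.
\]
The law of $M_\infty$ is equivalent to Lebesgue measure. If $\mathsf F$ is odd, then $c_*=0$.
\end{thm}

In particular, the iterated median converges with no centering or scaling, although the variance of the field at each site is of order $\log N$. Our second result identifies the limit.

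\begin{thm}\label{thm:continuum}
Let $h$ be a centered Gaussian field on a neighborhood of $\overline S$ with covariance $-\frac1{2\pi}\log|x-y|+\Gamma(x,y)$, where $\Gamma$ is smooth. There is a $\sigma(h)$-measurable random variable $\fM(h)$ with the following property. Let $\mu$ be any compactly supported probability measure of finite logarithmic energy, and let $h_n(x)=\int h(x+y/N)\,\mu(\dif y)$. Then
\[
M_S(h_n)-c_*n-c_\mu\longrightarrow\fM(h)\qquad\text{in probability}.
\]
Here $c_*$ is as in Theorem~\ref{thm:discrete}, and $c_\mu$ depends only on $\mu$ and the rule. If $h$ is the Gaussian free field on $D$, the convergence holds in $L^2$, and $M_\infty$ has the law of $\fM(h)$ plus a constant. This constant and $c_\mu$ vanish if $\mathsf F$ is odd.
\end{thm}

\begin{rem}
Let $\tau_1,\dots,\tau_{b^2}$ be the homotheties from $S$ onto its children. For majority, Theorem~\ref{thm:continuum} gives
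\[
\fM(h)=\operatorname{median}\bigl(\fM(h\circ\tau_1),\dots,\fM(h\circ\tau_{b^2})\bigr)\qquad\text{almost surely}.
\]
This identity takes the place of the steady-state equation in \cite{DR}. The measurability of $\fM$ is the analogue of endogeny for recursions on trees \cite{AB}.
\end{rem}

\begin{rem}
The closest earlier results concern trees. Kriechbaum, Ryzhik and Zeitouni \cite{KRZ} proved convergence with linear centering for bistable voting on branching random walks. Angel, Ray and Spinka \cite{ARS} studied the min-max value of a branching random walk with $\pm1$ steps on a $d$-ary tree. They proved convergence in law for $d\ge3$ and almost sure convergence for $d\ge15$. For the free field, we know of no earlier proof even of tightness.
\end{rem}

\begin{rem}
The maximum behaves differently. Its centering contains a $\log\log N$ term, and its limit is a Gumbel variable with an independent random shift \cite{BDZ,DRZ}. Its analysis uses Slepian-type comparisons with branching random walks, which do not apply to the median.
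\end{rem}

\begin{rem}
Our proofs use the planar Markov property and the fact that $S$ is away from $\partial D$. We do not treat voting up to a Dirichlet boundary, or rules that violate \eqref{eq:H}, such as the maximum of the row minima.
\end{rem}

\subsection{The pivot}

When the values of $X$ are distinct, there is a unique leaf $\pi$ with $M_S(X)=X(\pi)$, which we call the \emph{pivot}. It corresponds to the threshold location of \cite{MRV}. Every ancestor of $\pi$ has the value $X(\pi)$, and the derivative of $M_S$ in a direction $\delta X$ is $\delta X(\pi)$. To compare two approximations of the same continuum field, it is therefore enough to show that the microscopic field around $\pi$ is nearly independent of $M_S(X)$. We do this by finding random scales at which the field around the pivot regenerates exactly.

Several ingredients come from other problems. For tightness we apply the OSSS inequality to a multiscale white noise, as Muirhead \cite{Mui} did for level-set percolation. The regeneration uses Nummelin's splitting \cite{Num}, and is in the spirit of the couplings across annuli in \cite{Kes,GPS}. Near-independence across scales, and the Efron--Stein inequality as a route to measurability, were used for random metrics by Gwynne and Miller \cite{GM}. Our finite-range decompositions are variants of those in \cite{Bau,Sch}.

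\subsection*{Plan of the paper}

In Section~\ref{sec:tree} we prove a concentration lemma and illustrate it on a tree. Section~\ref{sec:reg} introduces a class of regularizations of the free field and proves tightness for them. Section~\ref{sec:cuts} proves convergence in law. We prove Theorem~\ref{thm:continuum}, except for the identification of $M_\infty$, in Section~\ref{sec:limit}. That identification and Theorem~\ref{thm:discrete} are proved in Section~\ref{sec:dgff}.

\section{The tree version of the problem}\label{sec:tree}

We use two known inequalities. Let $\omega=(\omega_e)$ be a finite independent family, and let $\omega^e$ be obtained by resampling $\omega_e$. Suppose that a randomized algorithm determines a $\{0,1\}$-valued function $I(\omega)$ by reading coordinates one at a time, and reads $\omega_e$ with probability at most $\delta_e$. The OSSS inequality (\cite{OSSS}; see \cite[Proposition 3.1]{Mui} for general state spaces) states that
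\[
\Var I\le\sum_e\delta_e\,\PP\bigl(I(\omega)\ne I(\omega^e)\bigr).
\]
Next, if $\gamma,\gamma'$ are independent standard Gaussian vectors and $G$ is Lipschitz, then $\EE|G(\gamma)-G(\gamma')|\le2\EE|\nabla G(\gamma)|$; see \cite{Pis}.

\begin{lem}\label{lem:osss}
Let the $\omega_e$ be independent standard Gaussian vectors, let $X(x)=\sum_e\langle v_e(x),\omega_e\rangle$, and let $M$ be the value of the root. Suppose that for every $a$ some algorithm determines whether $M>a$ and reads $\omega_e$ with probability at most $\delta_e$. If $\sum_e\delta_e|v_e(x)|\le A$ for every leaf $x$, and $m$ is a median of $M$, then
\[
\PP(|M-m|>t)\le C\e^{-t/(4A)}
\]
with a universal constant $C$.
\end{lem}

\begin{proof}
Let $t\ge m$ and $G=(M-t)_+$. For $a\ge t$ we have $\PP(M>a)\le2\Var\mathbf 1_{M>a}$. Integrating the OSSS inequality over $a\ge t$ gives
\[
\EE(M-t)_+\le2\sum_e\delta_e\EE|G(\omega)-G(\omega^e)|\le4\EE\Big[\mathbf 1_{M>t}\sum_e\delta_e|\nabla_eM|\Big]\le4A\,\PP(M>t).
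\]
The last step holds because $\nabla M$ is almost everywhere equal to $(v_e(x))_e$ for some leaf $x$. Since $\PP(M>t)=-\partial_t\EE(M-t)_+$, we get $\EE(M-t)_+\le2A\e^{-(t-m)/(4A)}$. This bounds $\PP(M>t+A)$ by Markov's inequality. The lower tail is handled in the same way.
\end{proof}

We always use the following algorithm, started at the root. To \emph{examine} a leaf, read all the coordinates on which it depends. To examine any other square, examine its children in a uniformly random order and stop as soon as its vote is determined. By \eqref{eq:H}, a square is skipped if it comes last and its siblings are unanimous. Hence
\begin{equation}\label{eq:reveal}
\PP(Q\text{ is examined}\mid X)\le(1-b^{-2})^{\#\{Q'\supseteq Q\ :\ \text{the siblings of $Q'$ are unanimous}\}},
\end{equation}
where $Q'$ ranges over $Q$ and its ancestors, excluding the root.

Consider the branching random walk $X(x)=\sum_{Q\ni x}\omega_Q$, with independent standard normal increments. Condition on the increments along a path from the root. The votes of the siblings at each step are then i.i.d., and different steps are independent. Each step is unanimous with probability at least $2^{-b^2}$, whatever the level $a$. By \eqref{eq:reveal}, the probability of being examined decays exponentially with the generation, and Lemma~\ref{lem:osss} gives tightness around the median.

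The tree also suggests the mechanism for convergence. The rest of the tree sees the increments strictly below $Q$ only through the value of $Q$, and a bounded change in that value can be absorbed by $\omega_Q$. For the free field, an annulus around $Q$ will play the role of $\omega_Q$. Assumption \eqref{eq:H} will let us fix the votes of the neighbors of $Q$ without looking at that annulus.

\section{The regularized field}\label{sec:reg}

From now on we dilate space by $N$, so the root is $S_n=[0,N)^2$. Distances are measured in the supremum norm. A square of \emph{height} $l$ is a set $b^l(z+[0,1)^2)$ with $z\in\ZZ^2$. We write $Q_l(x)$ for the one containing $x$, and $Q^+$ for the union of $Q$ and its eight neighbors. Until the end of Section~\ref{sec:limit}, $h$ is the Gaussian free field on $ND$, with covariance $(-\Delta)^{-1}$. We use its Markov property and the Cameron--Martin formula for $(v,w)_\nabla=\int\nabla v\cdot\nabla w$; see \cite{She}.

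\subsection{Layers and regularizations}

Let $\kappa\ge0$ be smooth, radial and supported within distance $1/20$ of the origin. Normalize it so that
\begin{equation}\label{eq:kappa}
\int_0^\infty t\,\widehat\kappa(t\xi)^2\,\dif t=|\xi|^{-2}.
\end{equation}
With $W$ a white noise on $\RR^2\times(0,\infty)$, put
\[
Y_i(x)=\int_{b^{i-1}}^{b^i}\!\int t^{-3/2}\kappa\Big(\frac{x-y}t\Big)W(\dif y,\dif t),\qquad Y^{\le j}=\sum_{i\le j}Y_i .
\]
The fields $Y_i(b^i\cdot)$, $i\in\ZZ$, are smooth, stationary and i.i.d. The covariance $\int_0^{b^j}(\kappa*\kappa)(x/t)\,\dif t/t$ of $Y^{\le j}$ is nonnegative and tends to infinity as $|x|/b^j\to0$. We may assume that
\begin{equation}\label{eq:decomp}
h=Y^{\le n}+f_0(\cdot/N)\qquad\text{on }[-N/2,3N/2]^2,
\end{equation}
where $f_0$ is an independent smooth Gaussian field whose law does not depend on $n$. To see this, apply \eqref{eq:kappa} to the Dirichlet Laplacian on $ND$ and split the integral at $t=N$. By the method of images, the first part has the covariance of $Y^{\le n}$ on the indicated square. The second has a nonnegative, rapidly decreasing symbol.

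\begin{defn}\label{def:reg}
A \emph{regularization} consists of a lattice of leaves $b^{-s}\ZZ^2$, where $s\ge0$ is an integer, and a field on it of the form
\[
X(x)=(h,\mu_x)+Z(x),\qquad Z=\sum_{i\ge0}Z_i,
\]
with the following properties for some $C_0,\alpha>0$.
\begin{enumerate}
\item Each $\mu_x$ is a probability measure supported within $C_0$ of $x$, with logarithmic energy at most $C_0$.
\item We have $Z_i(x)=\int k_i(x,y,\theta)\,W_i(\dif y,\dif\theta)$, where the $W_i$ are white noises on the product of $\RR^2$ with a parameter space, independent of each other and of $(W,h)$. The kernel vanishes for $|x-y|>C_0b^i$, and $\Var Z_i(x)\le C_0b^{-\alpha i}$.
\item The measures and kernels are covariant under translations by $\ZZ^2$.
\end{enumerate}
For Lipschitz $f\colon\RR^2\to\RR$ and large $n$, we write $M_n(f)=M_{S_n}(X+f(\cdot/N))$.
\end{defn}

Constants below depend on the regularization only through $s,C_0,\alpha$. They are therefore uniform under truncation of $Z$ and under linear interpolation between two regularizations.

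We relabel $Z_i$ as $Z_{i+i_0}$, for a large constant $i_0$. By \emph{layer $i$} we mean the noise that generates $Y_i$ and $Z_i$. For $j\ge i_0$, put $X^{\le j}(x)=(Y^{\le j},\mu_x)+\sum_{i\le j}Z_i(x)$. If $i_0$ is large enough, then $\mu_x$ is supported within $b^{i_0}/20$ of $x$, and
\begin{equation}\label{eq:range}
X^{\le j}(x)\text{ uses only noise within }b^j/10\text{ of }x,\qquad\EE X^{\le j}(x)X^{\le j}(y)\ge0 .
\end{equation}
For the second claim, note that the $Z$-part of the covariance is bounded and vanishes unless $|x-y|\le2C_0b^{j-i_0}$. At such distances the $Y$-part is as large as we wish.

\subsection{Cores and annuli}

The \emph{core} of a square $R$ is the set of its descendants three generations down whose closures do not meet $\partial R$.

\begin{lem}\label{lem:core}
The value of $R$ lies between the smallest and the largest value of its core squares. If $Q$ has height $l$, then the value of any square of height $l+3$ lies between the smallest and the largest value of its descendants of height $l$ outside $Q^+$.
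\end{lem}

\begin{proof}
It suffices to show that the indicated descendants decide the vote when they are unanimous. Suppose the core is unanimous. A grandchild of $R$ that is not at a corner of $R$ has at most one row or column of children outside the core, so it votes with the core. Each child of $R$ contains at most one corner grandchild, so every child votes with the core.

For the second claim, the dissenters of height $l$ lie in a $3\times3$ block, so those of height $l+1$ lie in a $2\times2$ block. A square of height $l+2$ can dissent only if it contains this whole block. Thus there is at most one dissenter of height $l+2$, and none of height $l+3$.
\end{proof}

For a square $Q$ of height $l\ge i_0+3$, put $\eta_l=b^{l-3}/10$ and define the following.
\begin{itemize}
\item $Q^{(r)}$ is the open $r\eta_l$-neighborhood of $Q$. It misses the cores of the other squares of height $l$ when $r\le10$.
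\item $\cA(Q)$ is the set of squares $R\ne Q$ of height $l$ whose centers are within $b^{l+3}$ of the center of $Q$. It includes the siblings and the neighbors of $Q$.
\item $\Lambda(Q)$ is the square of side $3b^{l+3}$ concentric with $Q$.
\item $\cN(Q)$ is the noise of the layers $i\le l-3$ in $\Lambda(Q)\setminus Q^{(2)}$.
\item The \emph{coarse data} of $Q$ are the restrictions to $\Lambda(Q)$ of $Y_i$ and $Z_i$ for $i>l-3$. We set
\[
O(Q)=\sum_{i>l-3}\Big(\osc_{\Lambda(Q)}Y_i+\max_{\Lambda(Q)}|Z_i|\Big).
\]
\end{itemize}
A \emph{chain} of length $k$ is a nested sequence of squares of heights $j,j+9,\dots,j+9(k-1)$, with $j\ge i_0+3$. Since $b^3>15$, we have
\begin{equation}\label{eq:nest}
\Lambda(Q')\subset Q^{(1)}\qquad\text{whenever }Q'\subsetneq Q\text{ belong to a chain}.
\end{equation}

\begin{lem}\label{lem:chain}
Along a chain of length $k$, the noises $\cN(Q)$ are independent of each other and of the collection of all the coarse data. Moreover, $\EE\exp\sum_QO(Q)\le\e^{Ck}$.
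\end{lem}

\begin{proof}
The regions $\Lambda(Q)\setminus Q^{(2)}$ are disjoint by \eqref{eq:nest}. Let $Q$ have height $l$. The coarse data of $Q$ and of larger squares use only layers above $l-3$. Those of smaller squares use the layers $i\le l-3$ only inside $Q^{(2)}$, by \eqref{eq:range} and \eqref{eq:nest}. This proves the independence.

The $i$th term of $O(Q)$ has sub-Gaussian norm at most $C(b^{l-i}+\sqrt l\,b^{-\alpha i/2})\le Cb^{-c(i-l)}$. Group the terms of $\sum_QO(Q)$ according to $i$. The groups are independent, and their sub-Gaussian norms are bounded and have sum at most $Ck$. The exponential bound follows.
\end{proof}

\subsection{Tightness}

For $Q$ of height $j\ge i_0$, let $V_Q=M_Q(X^{\le j})$. Its law depends only on $j$. Let $m_j$ be a median.

\begin{prop}\label{prop:tight}
We have $\PP(|V_Q-m_j|>t)\le C\e^{-ct}$ and $|m_{j+1}-m_j|\le C$, uniformly in $j$.
\end{prop}

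\begin{proof}
Fix a level $a$ and run the algorithm of Section~\ref{sec:tree} on $Q$ with the field $X^{\le j}$. We claim that a square $P\subset Q$ of height $i\ge i_0$ is examined with probability at most $C\e^{-c(j-i)}$.

Consider the chain of its ancestors $P_l$ of heights $l=i+3,i+12,\ldots$ below $j$, and let $k$ be its length. Condition on the coarse data. By Lemma~\ref{lem:chain}, there is a constant $A$ such that, outside an event of probability $\e^{-k}$, at least $k/2$ of the squares have $O(P_l)\le A$. For such an $l$, every core square $R'$ of every sibling of $P_l$ satisfies
\[
|M_{R'}(X^{\le j})-V_{R'}-\Phi_l|\le A,
\]
where $\Phi_l$ is the value of $\sum_{l-3<i'\le j}Y_{i'}$ at the center of $P_l$.

Adding a suitable constant to $W$ on $(R')^+\times(b^{l-4},b^{l-3}]$ changes $V_{R'}$ by $\pm(A+1)$. By scaling, this shift has bounded $L^2$ norm. The Cameron--Martin formula then shows that each of the events $V_{R'}>m_{l-3}+A$ and $V_{R'}<m_{l-3}-A$ has probability at least $c$. By Pitt's theorem \cite{Pit}, increasing functions of a Gaussian vector with nonnegative covariances are nonnegatively correlated. By \eqref{eq:range}, the first event therefore holds for all $R'$ at once with probability at least $c'$, and so does the second.

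One of these two outcomes, chosen according to the sign of $m_{l-3}+\Phi_l-a$, makes the siblings of $P_l$ unanimous, by Lemma~\ref{lem:core}. Both are determined by $\cN(P_l)$, so the trials at different heights are conditionally independent. By \eqref{eq:reveal}, $P$ is examined with probability at most $\e^{-k}+(1-c'b^{-2})^{k/2}$, as claimed.

Now merge the layers below $i_0$ into layer $i_0$. Take as coordinates the restrictions of layer $i$ to the squares of height $i$, for $i_0\le i\le j$. There are finitely many leaves, so each coordinate can be replaced by a finite-dimensional standard Gaussian vector. The coordinate $(i,P)$ is read only if one of the nine squares in $P^+$ is examined. Each leaf depends on at most nine coordinates in each layer, with $|v_e(x)|\le C$. Hence Lemma~\ref{lem:osss} applies with a bound independent of $j$.

Finally, the value of a square lies between the extreme values of its children, and the supremum of $|X^{\le j+1}-X^{\le j}|$ on a square of height $j+1$ is tight. This gives $|m_{j+1}-m_j|\le C$.
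\end{proof}

By \eqref{eq:decomp}, the difference $M_n(0)-V_{S_n}$ has uniformly Gaussian tails. Therefore
\begin{equation}\label{eq:tails}
\PP(|M_n(0)-\EE M_n(0)|>t)\le C\e^{-ct}.
\end{equation}

\section{Regeneration around the pivot}\label{sec:cuts}

In Sections~\ref{sec:good} and~\ref{sec:cutdef} we fix $j\ge i_0+3$ and assume that $Z_i=0$ for $i>j-3$. We consider squares $Q$ of height $l\in[j,n-9]$ such that $Q^+$ meets $S_n$. Then $X(x)$ depends only on $h$ and the noises $W_i$ within distance $\eta_l$ of $x$.

\subsection{Good squares}\label{sec:good}

Let $B=Q^{(5)}$. On $B$, write $h=h^B+H$, where $h^B$ is a zero-boundary free field on $B$ and $H$ is the harmonic extension of $h$ from $\partial B$. Let $\zeta$ be the restriction of the noises $W_i$ to $B$. Let $\cO$ be the $\sigma$-algebra generated by $h-h^B$ and the noises $W_i$ outside $B$. It is independent of $(h^B,\zeta)$, and it determines $X$ outside $Q^{(6)}$.

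We use two smooth cutoffs with values in $[0,1]$, each obtained from a fixed function by scaling and translation. The first, $\chi$, equals $1$ on $Q^{(3)}$ and has compact support in $Q^{(4)}$. The second, $\psi_R$, is attached to a square $R$ of height $l$. It equals $1$ at distance at least $9\eta_l$ from $R^c$, and $0$ at distance at most $8\eta_l$ from $R^c$. Adding $t\psi_R$ to $h$ adds $t$ to $X$ on the core of $R$, and changes $X$ only at distance at least $7\eta_l$ from $R^c$.

Let $\cW$ be the space of $w\in C_c^\infty(Q^{(4)})$ that are harmonic on $Q^{(3)}$. Put
\[
\|w\|=\sum_{r\le4}b^{lr}\|\nabla^rw\|_\infty,\qquad|v|_*=\sup\{|(v,w)_\nabla|:w\in\cW,\ \|w\|\le1\}.
\]
Since $(v,w)_\nabla=-(v,\Delta w)$, the seminorm $|v|_*$ depends only on $v$ near the closed annulus $\overline B\setminus Q^{(3)}$. It is almost surely finite for the free field. Let $\beta$ be the value of $H$ at the center of $Q$, and set
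\[
g=\chi\cdot(H-\beta)\in\cW,\qquad\widehat h=h^B+g.
\]
Thus $\widehat h=h-\beta$ on $Q^{(3)}$. Let $T(Q)$ be the largest of the quantities
\begin{equation}\label{eq:T}
|M_{R'}(X)-\beta-m_l|,\qquad|(h,\psi_R)_\nabla|,\qquad\|g\|,\qquad|h^B|_*,
\end{equation}
where $R$ ranges over $\cA(Q)$ and $R'$ over the core of $R$. It depends on $h$ only through its restriction to $\Lambda(Q)$ modulo constants.

\begin{lem}\label{lem:good}
The variables $T(Q)$ are uniformly tight, and remain so if $R=Q$ is included in \eqref{eq:T}. Also, $\EE\|g\|_\nabla^2\le C$. There is a constant $K$ such that, along any chain of length $k$,
\[
\PP\bigl(T(Q)>K\text{ for at least $k/4$ squares of the chain}\bigr)\le b^{-100k}.
\]
\end{lem}

\begin{proof}
Let $T^0(Q)$ be defined like $T(Q)$, with $Y^{\le l-3}$ in place of $h$. It is a function of $\cN(Q)$. It is uniformly tight, also when $R=Q$ is included. Indeed, Proposition~\ref{prop:tight} controls $V_{R'}-m_l$, and by scaling the other quantities, including $\beta$, have laws that do not depend on $Q$.

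Adding a continuous function $v$ to $h$ changes each quantity in \eqref{eq:T} by at most $C\osc_{\Lambda(Q)}v$, by interior estimates for harmonic functions. Hence \eqref{eq:decomp} gives
\[
T(Q)\le T^0(Q)+C\bigl(O(Q)+b^{l-n}\|\nabla f_0\|_\infty\bigr).
\]
This proves tightness, and the same comparison bounds $\EE\|g\|_\nabla^2$. Along a chain the $T^0(Q)$ are independent. By Lemma~\ref{lem:chain}, the probability in the statement is at most
\[
2^k\sup_Q\PP(T^0(Q)>K/2)^{k/8}+\e^{Ck-cKk},
\]
which is at most $b^{-100k}$ for large $K$.
\end{proof}

We fix this $K$ and call $Q$ \emph{good} if $T(Q)\le K$. Next we separate the value of $Q$ from the shape of the field near $Q$. Define
\begin{equation}\label{eq:u}
u=M_Q(X)-\beta-m_l,\qquad g^*=g-u\chi,\qquad h^*=h^B+g^*=\widehat h-u\chi .
\end{equation}
Note that $u$ and $h^*$ are functions of $(\widehat h,\zeta)$. Let $\PP^B$ be the reference law under which $\widehat h$ is a zero-boundary free field on $B$, independent of $\zeta$. Let $\nu_l$ be the law of $(h^*,\zeta)$ under $\PP^B$. Up to translation, $\nu_l$ depends on $l$ and the regularization, but not on $Q$ or $n$.

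\begin{lem}\label{lem:density}
Given $\cO$, the law of $(u,h^*,\zeta)$ has density
\[
p=\frac{\|\chi\|_\nabla}{\sqrt{2\pi}}\exp\Big\{(h^*,g^*)_\nabla-\frac12\|g^*\|_\nabla^2-\frac{(h^*,\chi)_\nabla^2}{2\|\chi\|_\nabla^2}\Big\}
\]
with respect to $\dif u\otimes\nu_l$.
\end{lem}

\begin{proof}
Write $\widehat h=h^\perp+t\chi$, where $t=(\widehat h,\chi)_\nabla/\|\chi\|_\nabla^2$. Under $\PP^B$, the variable $t$ is centered normal with variance $\|\chi\|_\nabla^{-2}$ and is independent of $(h^\perp,\zeta)$. A change in $t$ changes $u$ by the same amount, so $h^*$ is a function of $(h^\perp,\zeta)$. Moreover, $t=u+(h^*,\chi)_\nabla/\|\chi\|_\nabla^2$. This identifies the Gaussian density of $u$ given $(h^*,\zeta)$ under $\PP^B$.

Given $\cO$, the true law of $(\widehat h,\zeta)$ has density
\begin{equation}\label{eq:CM}
\exp\bigl\{(\widehat h,g)_\nabla-\tfrac12\|g\|_\nabla^2\bigr\}
\end{equation}
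with respect to $\PP^B$. Multiply the two densities and substitute $\widehat h=h^*+u\chi$.
\end{proof}

\subsection{Cuts}\label{sec:cutdef}

Let $k$ satisfy $j+9k\le n\le j+40k$, and let $J=\{j,j+9,\dots,j+9(k-1)\}$. Let $\bar f$ be a deterministic function that is constant on the squares of height $j+9k$, with values on neighboring squares differing by at most $1$. Assume that the values of $X+\bar f$ are almost surely distinct. Let $M=M_{S_n}(X+\bar f)$, and let $\pi$ be the pivot.

Fix any sufficiently large constant $K'$, depending on $K$. Since $g^*,\chi\in\cW$, there are constants $0<p_0<p_1$ such that
\begin{equation}\label{eq:reg}
\|g^*\|\le K'\quad\text{and}\quad|h^*|_*\le K'
\end{equation}
imply $p_0\le p\le p_1$. Call $Q$ \emph{shielded} if, for each neighbor $R$ of $Q$, the values of $X+\bar f$ at the core squares of $R$ all lie strictly on the same side of $M_Q(X+\bar f)$. The side may depend on $R$. Let $(U_l)_{l\in J}$ be additional independent uniform variables on $[0,1]$. We call $l\in J$ a \emph{cut} if $Q=Q_l(\pi)$ is shielded, satisfies \eqref{eq:reg}, and has $U_l\le p_0/p$.

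Let $\cF_l$ be generated by $M$, by $Q_l(\pi)$, and by the set of cuts of height at least $l$.

\begin{lem}\label{lem:regen}
On the event that $l$ is a cut, the conditional law given $\cF_l$ of the pair $(h^*,\zeta)$ attached to $Q_l(\pi)$ is $\nu_l(\,\cdot\mid|h^*|_*\le K')$.
\end{lem}

\begin{proof}
Fix $Q$ of height $l$ and a set $J'\subset J\cap(l,\infty)$. Let $E$ be the event that $\pi\in Q$, that $Q$ is shielded, that $\|g^*\|\le K'$, and that $J'$ is the set of cuts above $l$. We claim that $E$, and the value of $M$ on $E$, are determined by $\cO$, $u$ and $(U_{l'})_{l'>l}$.

These data determine $g^*$, the level $a=M_Q(X+\bar f)$, and whether $Q$ is shielded. If it is, they determine the vote at level $a$ of every other square of height $l$. For the neighbors of $Q$ this is Lemma~\ref{lem:core}, and the remaining squares lie outside $Q^{(6)}$. Now $\pi\in Q$ exactly when, given these votes, the vote of $Q$ decides that of the root. In that case $M=a$. Moreover, every ancestor $Q'$ of $Q$ with height in $J$ then has $M_{Q'}(X)=M_Q(X)$, because $\bar f$ is constant on $Q'$. Apart from this value and a uniform variable, a cut at $Q'$ involves only the field near the annulus of $Q'$ and in the cores of its neighbors. These regions are away from $B$, by \eqref{eq:nest}. This proves the claim.

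Let $\Theta$ and $G$ be bounded. Integrating out $U_l$ replaces the density $p$ of Lemma~\ref{lem:density} by the constant $p_0$. Therefore
\[
\EE\bigl[\Theta(M)G(h^*,\zeta);\,E,\ l\text{ is a cut}\bigr]=p_0\,\EE\Big[\int\Theta(M)\mathbf 1_E\,\dif u\Big]\int_{|h^*|_*\le K'}G\,\dif\nu_l ,
\]
and the lemma follows.
\end{proof}

We now show that cuts are frequent. The same argument gives a second fact, needed in Section~\ref{sec:limit}. When $\bar f=0$, call a height $l$ \emph{$\eps$-narrow} if all the siblings of $Q_l(\pi)$ have values within $\eps$ of $M$.

\begin{lem}\label{lem:many}
With probability at least $1-C\e^{-ck}$, there are at least $ck$ cuts. With at least the same probability, two independent systems with the same $j$, $k$ and regularization have a common cut; here $n$ and $\bar f$ may differ. If $\bar f=0$ and $\eps\in(0,1)$, there is an $\eps$-narrow height in $J$ with probability at least $1-C\e^{-c(\eps)k}$.
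\end{lem}

\begin{proof}
There are at most $b^{80k}$ squares $P\subset S_n$ of height $j$. By Lemma~\ref{lem:good}, outside an event of probability $b^{-20k}$, each of them has at least $3k/4$ good squares in its chain $(P_l)_{l\in J}$, where $P_l\supseteq P$ has height $l$.

Fix $P$. The functions $\psi_R$, for $R\in\cA(P_l)$ and $l\in J$, have disjoint supports by \eqref{eq:nest}. Hence
\[
h=h^\circ+\sum_R\xi_R\psi_R,\qquad\xi_R=(h,\psi_R)_\nabla/\|\psi_R\|_\nabla^2,
\]
where the $\xi_R$ are i.i.d.\ centered normal variables of a fixed variance, independent of $(h^\circ,Z)$. Let $X^\circ$ be the field built from $h^\circ$ and $Z$. The number $a=M_P(X)$ does not depend on the $\xi_R$. On $\{\pi\in P\}$ it equals $M_{P_l}(X)$ for all $l\in J$, so we may use it in \eqref{eq:u}. With this convention, $\|g^*\|$, $|h^*|_*$ and $p$ do not depend on the $\xi_R$ at any height, because the supports of the $\psi_R$ avoid all the annuli.

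Call $l$ \emph{favorable} if \eqref{eq:reg} holds for $P_l$ and $|M_{R'}(X^\circ)-a|\le K'$ for every core square $R'$ of every $R\in\cA(P_l)$. This is a condition on $(h^\circ,Z)$. If $\pi\in P$ and $P_l$ is good, then $l$ is favorable. Indeed, $a$ is then the value of the parent of $P_l$, so by \eqref{eq:H} it lies between the values of two siblings of $P_l$. Lemma~\ref{lem:core} gives $|u|\le K$, and the required bounds follow from \eqref{eq:T} if $K'$ is large.

Let $l$ be favorable. Condition on everything except $U_l$ and $(\xi_R)_{R\in\cA(P_l)}$. For $R\in\cA(P_l)$, the difference
\[
d_R=M_R(X+\bar f)-M_P(X+\bar f)
\]
is an increasing $1$-Lipschitz function of $\xi_R$ alone. The event $\{\pi\in P\}$ depends on the remaining variables only through the signs of the $d_R$. If $\pm\xi_R\ge K'+2$, then all the core values of $R$ lie at distance at least $1$ from $M_P(X+\bar f)$, on the side $\pm$.

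It follows that, for every sign pattern, the probability that the pattern occurs, that $P_l$ is shielded, and that $U_l\le p_0/p_1$, is at least a constant $c$. Likewise, every sign pattern occurs together with $\max_R|d_R|\le\eps$ with probability at least $c(\eps)$. This is because $d_R$ lies in each of $(0,\eps]$ and $[-\eps,0)$ for a set of $\xi_R\in[-K'-2,K'+2]$ of measure at least $\eps$. Both bounds persist after conditioning on $\{\pi\in P\}$, which is a union of sign patterns.

The outcomes at heights below $l$ do not depend on the variables left free at height $l$. Thus, given $\{\pi\in P\}$, $(h^\circ,Z)$ and the outcomes below $l$, a favorable $l$ is a cut with probability at least $c$, and is $\eps$-narrow with probability at least $c(\eps)$. Comparison with a binomial variable and summation over $P$ give the first and third claims. Two independent systems have at least $k/2$ common favorable heights, outside an event of probability $2b^{-20k}$. The same comparison, with $c^2$ in place of $c$, gives the second claim.
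\end{proof}

\subsection{Comparison and convergence}

\begin{prop}\label{prop:compare}
Let $X$ and $\widetilde X$ be two regularizations. There is a constant $d$ such that, for every Lipschitz $f$ and all large $n$,
\[
d_{\mathrm W}\bigl(\widetilde M_n(f)-d,\,M_n(f)\bigr)\le C_f\e^{-cn}.
\]
\end{prop}

\begin{proof}
Copying the value of each leaf to its descendants puts the two fields on a common lattice. Realize them with the same $h$ and with independent noises $W_i$. Let $j=\lfloor n/3\rfloor$ and $k=\lfloor n/27\rfloor$. We make three changes. We delete the layers of $Z$ and $\widetilde Z$ above $j-3$. We replace $f(\cdot/N)$ by a function $\bar f$ that takes, on each square of height $j+9k$, its value at the corner. Finally, we add the same i.i.d.\ normal variables of variance $N^{-2}$ to the leaves of both fields, which removes ties. By the Lipschitz property, each change moves the root value by $O(\e^{-cn})$ in $L^1$.

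Put $X^t=(1-t)X+t\widetilde X$ and $\delta X=\widetilde X-X$. Section~\ref{sec:cutdef} applies to $X^t$, uniformly in $t\in[0,1]$, with $\zeta$ containing the noises of both fields. Let $M^t$ and $\pi^t$ be the value and the pivot of $X^t+\bar f$. Then $\partial_tM^t=\delta X(\pi^t)$ for almost every $t$. The variances of $\delta X$ are bounded, since $\widetilde\mu_x-\mu_x$ has mass zero. Hence $\EE\max_{S_n}|\delta X|^2\le Cn$.

Fix $t$. Take an independent second system, marked by primes, with the same regularization and the same $j,k$, with root $S_{n'}$ for $n'\in\{n,n+1\}$. Its deterministic function is either $0$ or, if $n'=n$, the same $\bar f$. If $\pi^t\in Q$ and the height of $Q$ is in $J$, then $\pi^t$ is the pivot of $X^t$ in $Q$. Since $h^*-h$ is constant on $Q^{(3)}$, the number $\delta X(\pi^t)$ is then a translation-invariant function of $(h^*,\zeta)$. Let $e_l$ be its mean under $\nu_l(\,\cdot\mid|h^*|_*\le K')$. This mean is the same for the two systems.

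Let $L$ be the highest common cut, and let $|\Theta|\le1$. Apply Lemma~\ref{lem:regen} to each system, conditionally on the other. This gives
\[
\EE[\Theta(M^t)\,\delta X(\pi^t);L=l]=e_l\,\EE[\Theta(M^t);L=l]=\EE[\Theta(M^t)\,\delta X'(\pi'^{\,t});L=l].
\]
Sum over $l$, and use Lemma~\ref{lem:many} and the Cauchy--Schwarz inequality on the event that there is no common cut. We obtain
\begin{equation}\label{eq:mix}
\bigl|\EE[\Theta(M^t)\,\delta X(\pi^t)]-\EE\Theta(M^t)\,\EE\,\delta X'(\pi'^{\,t})\bigr|\le C\e^{-cn}.
\end{equation}

First let the two systems have the same law. For smooth $1$-Lipschitz $G$, the estimate \eqref{eq:mix} gives $|\partial_t\EE G(M^t-\EE M^t)|\le C\e^{-cn}$. By Kantorovich duality, the assertion holds with $d$ replaced by $d_n(f)=\EE\widetilde M_n(f)-\EE M_n(f)$. Next take $\Theta=1$ and the zero function in the second system, and integrate \eqref{eq:mix} in $t$. This gives $|d_n(f)-d_{n'}(0)|\le C_f\e^{-cn}$ for $n'\in\{n,n+1\}$. Thus $d_n(f)$ converges exponentially fast to a limit $d$ that does not depend on $f$.
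\end{proof}

\begin{prop}\label{prop:law}
There are a constant $c_*$ and laws $\mathcal L_f$, indexed by Lipschitz functions $f$, such that every regularization $X$ has a constant $c_X$ with
\[
d_{\mathrm W}\bigl(M_n(f)-c_*n-c_X,\,\mathcal L_f\bigr)\le C\e^{-cn}.
\]
Here $c$ and $C$ may depend on $X$ and $f$. If $\mathsf F$ is odd, then $c_*=c_X=0$.
\end{prop}

\begin{proof}
Shrink the lattice, the measures $\mu_x$ and the field $Z$ by the spatial factor $b$. This gives another regularization $\widetilde X$. By scale invariance of the free field, $\widetilde M_n(f)$ has the law of $M_{n+1}(f)$. Proposition~\ref{prop:compare} therefore gives a constant $c_*$ with $d_{\mathrm W}(M_{n+1}(f)-c_*,M_n(f))\le C\e^{-cn}$. Hence the laws of $M_n(f)-c_*n$ converge exponentially fast. Put $c_X=\lim(\EE M_n(0)-c_*n)$. Applying Proposition~\ref{prop:compare} to an arbitrary pair shows that $c_*$ and the centered limits do not depend on $X$. For an odd rule, $\EE M_n(0)=0$ by symmetry.
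\end{proof}

\section{The continuum limit}\label{sec:limit}

We now show that the fine layers contribute no randomness to the limit. In Section~\ref{sec:windows} we take $s=0$, $Z=0$ and $\bar f=0$, and let $\mu_x$ be uniform on the unit square centered at $x$. The leaf values are then almost surely distinct.

\subsection{The influence of a small square}\label{sec:windows}

For $Q$ of height at most $n-3$, let $w(Q)$ be the change in the root value when the leaves of $Q^+$ are switched from $-\infty$ to $+\infty$. It is finite by Lemma~\ref{lem:core}, and it depends only on the leaves outside $Q^+$. If $P\subset Q$, then $w(P)\le w(Q)$. Our goal is the following estimate.

\begin{prop}\label{prop:windows}
The sum of $\EE w(P)^2$ over the squares $P$ of height $j$ tends to $0$ as $n-j\to\infty$, uniformly in $j\ge i_0+3$.
\end{prop}

We begin with two consequences of the Cameron--Martin formula. First, every event $E$ determined by $\widehat h$ satisfies
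\begin{equation}\label{eq:decouple}
\PP(E\mid\cO)\le\e^{\|g\|_\nabla^2/2}\,\PP^B(E)^{1/2}\qquad\text{and}\qquad\PP^B(E)\le C\,\PP(E).
\end{equation}
The first bound is the Cauchy--Schwarz inequality applied to \eqref{eq:CM}. For the second, average \eqref{eq:CM} over the centered field $g$. By Jensen's inequality, the result is at least $\exp(-\frac12\EE\|g\|_\nabla^2)\ge c$.

Second, let $\Psi$ be a sum of at most nine functions $\psi_R$ with disjoint supports. Let $\Xi\ge0$ be a function of the field that is unchanged by adding multiples of $\Psi$, and let $E\subset\{|(h,\Psi)_\nabla|\le A\}$. Writing $M[h]$ for the root value, we have
\begin{equation}\label{eq:sweep}
\EE\bigl[\Xi\cdot(M[h+A\Psi]-M[h-A\Psi]);E\bigr]\le C_A\,\EE\bigl[\Xi;(\Psi,\mu_\pi)>0\bigr].
\end{equation}
Indeed, the difference is the integral over $t\in[-A,A]$ of $(\Psi,\mu_\pi)\le1$, evaluated for $h+t\Psi$. On $E$, the Cameron--Martin density of each of these shifts is bounded above and below. The same inequality holds under $\PP^B$ for the value and the pivot of $Q$.

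Let $\mathsf G(Q)\in\cO$ be the event that the first three kinds of quantities in \eqref{eq:T} are at most $K$. Let $\mathsf H(Q)$ be the event that the first two are at most $K_1$ for $R=Q$. The latter is determined by $\widehat h$. By Lemma~\ref{lem:good} and \eqref{eq:decouple}, we can fix $K_1\ge K$ such that
\begin{equation}\label{eq:half}
\PP^B(\mathsf H(Q))\ge\tfrac12,\qquad\text{and}\qquad\PP(\mathsf H(Q)\mid\cO)\ge\tfrac12\quad\text{on }\mathsf G(Q).
\end{equation}

\begin{lem}\label{lem:shrink}
The maximum of $w(Q)$ over the squares $Q$ of height $l$ with $\pi\in Q^+$ tends to $0$ in probability as $n-l\to\infty$, uniformly in $l\ge i_0+3$.
\end{lem}

\begin{proof}
Let $Q'$ have height $l'$. Apply \eqref{eq:sweep} under its reference law, with $\Psi=\psi_{Q'}$, $\Xi=1$, $E=\mathsf H(Q')$ and $A=K_1+1$. By Lemma~\ref{lem:core}, the difference on the left is at least $2$ on $E$. Hence, with $\nu_{l'}$-probability at least some $c_0>0$, the pivot of $Q'$ is at distance at least $7\eta_{l'}$ from its complement. The constant $c_0$ does not depend on $K'$. Also, $|h^*|_*\le|\widehat h|_*+C|u|$ is uniformly tight under the reference laws, by Lemma~\ref{lem:good} and \eqref{eq:decouple}. We may thus take $K'$ so large that $\nu_{l'}(|h^*|_*>K')\le c_0/2$.

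Call $l'$ \emph{interior} if $Q_{l'-9}(\pi)$ is at distance at least $6\eta_{l'}$ from the complement of $Q_{l'}(\pi)$. By Lemma~\ref{lem:regen}, a cut $l'$ is interior with conditional probability at least $c_0/2$ given $\cF_{l'}$. Whether it is interior is determined by $\cF_{l''}$ for every lower $l''\in J$. Examining the cuts from the top, we find that the probability of having at least $r$ cuts, none of them interior, is at most $(1-c_0/2)^r$.

Let $k=\lfloor(n-l)/30\rfloor$. Apply Lemma~\ref{lem:many} with $j=l+9$, and again with $j=l+9+9k$. With probability tending to $1$, there are an interior height $l'\ge l+9$ and an $\eps$-narrow height $l''>l'$. In that case $\pi\in Q^+$ implies $Q^+\subset Q_{l'}(\pi)\subset Q_{l''}(\pi)$. By \eqref{eq:H}, no change inside $Q_{l''}(\pi)$ can move the value of its parent by more than $\eps$. The root value then moves by at most $\eps$ as well, so $w(Q)\le2\eps$.
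\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:windows}]
Let $Q$ have height $l\le n-9$. On $\mathsf G(Q)$, Lemma~\ref{lem:core} shows that giving the nine squares of $Q^+$ any values at least $\beta+m_l+K$ has the same effect on the root as giving them $+\infty$. The same holds for values at most $\beta+m_l-K$ and $-\infty$. In particular, $w(Q)\le2K$ on $\mathsf G(Q)$. With $\Psi=\sum_{R\subset Q^+}\psi_R$, summed over the nine squares, and $A=9K_1$, we also get
\[
w(Q)=M[h+A\Psi]-M[h-A\Psi]\qquad\text{on }\mathsf G(Q)\cap\mathsf H(Q).
\]
Since $w(Q)$ is $\cO$-measurable, we can use \eqref{eq:half}, and then \eqref{eq:sweep} with $\Xi=w(Q)\wedge2K$. Summing over the squares of height $l$ gives
\begin{equation}\label{eq:goodsum}
\sum_Q\EE[w(Q)^2;\mathsf G(Q)]\le C\sum_Q\EE[w(Q)\wedge2K;\pi\in Q^+]\le\vartheta(n-l).
\end{equation}
Here $\vartheta$ is bounded and tends to $0$ at infinity, by Lemma~\ref{lem:shrink}, since at most nine squares have $\pi\in Q^+$.

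Now let $P$ have height $j$, with $P^+$ meeting $S_n$. Consider the chain of length $k=\lfloor(n-j)/9\rfloor$ that starts at $P$. Suppose that its lowest good square is $Q$, of height $j+9r$. The event that none of the $r$ lower squares is good has probability at most $b^{-100r}$. By \eqref{eq:nest}, it is determined by the field $\widehat h$ attached to $Q$. By \eqref{eq:decouple}, its conditional probability given $\cO$ is at most $Cb^{-50r}$ on $\mathsf G(Q)$. Each $Q$ contains $b^{18r}$ squares $P$, and $w(P)\le w(Q)$.

The chain has no good square with probability at most $b^{-100k}$. Also, $\EE w(P)^4\le C$, by Lemma~\ref{lem:core} at height $n-3$, Proposition~\ref{prop:tight} and \eqref{eq:decomp}. Combining these bounds with \eqref{eq:goodsum}, we obtain
\[
\sum_P\EE w(P)^2\le C\sum_{r<k}b^{-32r}\vartheta(n-j-9r)+Cb^{18k-50k},
\]
which tends to $0$.
\end{proof}

\subsection{Convergence in probability}

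\begin{proof}[Proof of the convergence in Theorem~\ref{thm:continuum}]
We return to the original coordinates and use a single free field $h$ on $D$ for all $n$. For $L\ge1$, write $h=h^{(L)}+Y^{\le-L}$ on $[-1/2,3/2]^2$, as in \eqref{eq:decomp}, where $h^{(L)}$ is smooth and independent of $Y^{\le-L}$. For a regularization $X$, put $\overline M_n=M_n(0)-c_*n-c_X$.

We have $\EE[\overline M_n\mid h^{(L)}]=e_n(h^{(L)})$, where the $e_n$ are $1$-Lipschitz on $C([-1/2,3/2]^2)$ and the numbers $e_n(0)$ are bounded. By separability, every subsequence has a further subsequence that converges pointwise. By domination, it also converges in $L^2$ of the law of $h^{(L)}$. Let $f$ be in the Cameron--Martin space of $h^{(L)}$, so that $f$ is smooth, and let $\mathcal E_f$ be the density of the shift by $f$. Then
\[
\EE[e_n(h^{(L)})\mathcal E_f]=\EE M_n(f)-c_*n-c_X+O(1/N),
\]
which converges to the mean of $\mathcal L_f$. The $\mathcal E_f$ span a dense subspace of $L^2$. Hence $e_n(h^{(L)})$ converges in $L^2$ to a limit $E_L$ that does not depend on $X$.

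By Proposition~\ref{prop:law} and \eqref{eq:tails}, $\EE\overline M_n^2$ converges to the second moment of $\mathcal L_0$. It follows that
\[
v_L:=\lim_{n\to\infty}\EE(\overline M_n-E_L)^2=\lim_{n\to\infty}\EE\Var(\overline M_n\mid h^{(L)})
\]
exists and does not depend on $X$. We estimate it with the regularization of Section~\ref{sec:windows}. In the dilated coordinates, split the noise of the layers $i\le n-L$ according to the squares $P$ of height $n-L$. Resampling the noise in $P$ changes only leaves in $P^+$, so it changes the root value by at most $w(P)$. By the Efron--Stein inequality and Proposition~\ref{prop:windows},
\[
v_L\le\limsup_{n\to\infty}\sum_P\EE w(P)^2\longrightarrow0\qquad\text{as }L\to\infty.
\]
Thus $(E_L)$ is Cauchy in $L^2$, and $\overline M_n$ converges in $L^2$ to its limit $\fM(h)$ for every regularization. The mollifications in the theorem are regularizations with $Z=0$, so $\fM(h)$ is $\sigma(h)$-measurable.

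Now let $h'$ be any field as in the theorem. We use a smooth coupling of the kind studied in \cite{JSW}. Near $\overline S$, the covariances of $h'$ and $h$ differ by a smooth symmetric kernel. Cut it off and expand it in a real Fourier basis as $\sum\gamma_{pq}e_p(x)e_q(y)$. Adding $\sum_p(\sum_q|\gamma_{pq}|)e_p(x)e_p(y)$ makes it positive semidefinite. Hence there are smooth centered Gaussian fields $f_-$ and $f_+$, independent of $h'$ and $h$ respectively, such that $h'+f_-$ and $h+f_+$ have the same law near $\overline S$.

Consider the centered values for two mollifiers, interleaved into one sequence. This sequence is Cauchy in probability for $h$. By local absolute continuity, it is so for $h+f$ when $f$ is smooth and deterministic. It is therefore Cauchy in probability for $h+f_+$, and thus for $h'+f_-$. The event $\|f_-\|_\infty<\eps$ has positive probability and is independent of $h'$. On this event, removing $f_-$ changes each value by at most $\eps$. Since $\eps$ is arbitrary, the sequence is Cauchy in probability for $h'$.
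\end{proof}

\section{The discrete Gaussian free field}\label{sec:dgff}

It remains to approximate $\phi_N$ by a regularization. Let $\mu$ be uniform on $[-\frac12,\frac12]^2$, and let $\mu_x$ be its translate by $x\in\ZZ^2$. We show that $\phi_N$ is the sum of the cell averages $(h,\mu_x)$ and an independent field, which is close to a field $Z$ as in Definition~\ref{def:reg}. We use the original indexing of the $Z_i$.

Let $\lambda(\xi)=4\sin^2(\xi_1/2)+4\sin^2(\xi_2/2)\le|\xi|^2$, and define
\[
\tau(\xi)=\widehat\mu(\xi)^2\cdot\bigl(|\xi|^2-\lambda(\xi)\bigr)\cdot\frac1{\lambda(\xi)}\cdot\frac1{|\xi|^2},\qquad\sigma(\xi)=\sum_{z\in\ZZ^2}\tau(\xi+2\pi z).
\]
The indicators of the unit cells are orthonormal, so $\sum_z\widehat\mu(\xi+2\pi z)^2=1$. Therefore
\begin{equation}\label{eq:sigma}
\sigma(\xi)=\frac1{\lambda(\xi)}-\sum_z\frac{\widehat\mu(\xi+2\pi z)^2}{|\xi+2\pi z|^2}.
\end{equation}
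Keeping only $z=0$ and expanding at $\xi=0$ shows that $0\le\sigma\le C$.

\begin{lem}\label{lem:Z}
There is a stationary field $Z=\sum_iZ_i$ as in Definition~\ref{def:reg}, with $\alpha=1$, such that the spectral density $\sigma_i$ of $Z_0+\dots+Z_i$ on $\ZZ^2$ is even in each variable and satisfies
\begin{equation}\label{eq:tail}
0\le\sigma(\xi)-\sigma_i(\xi)\le Cb^{-i}|\xi|^{-1}\qquad\text{on }[-\pi,\pi]^2\setminus\{0\}.
\end{equation}
\end{lem}

\begin{proof}
We write each factor of $\tau$ as a sum or integral of squares. For the last factor we use \eqref{eq:kappa}. If $V$ is the difference of two independent uniform variables on $[0,1]$, then
\[
|\xi|^2-\lambda(\xi)=\frac12\sum_{r=1,2}\EE\bigl|\mathrm i\xi_r(1-\e^{\mathrm i\xi_rV})\bigr|^2 .
\]
For the factor $1/\lambda$, write $\lambda=8\sin^2(\theta/2)$ and put
\[
F_q=\frac{\sin^2(2^{q-1}\theta)}{4^q\sin^2(\theta/2)}\le\min\Big(1,\frac8{4^q\lambda}\Big),\qquad q\ge0.
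\]
This is a polynomial of degree less than $2^q$ in $\cos\theta=1-\lambda/4$. We have $F_0=1$ and $F_{q+1}=F_q\cos^2(2^{q-1}\theta)$, so $F_q-F_{q+1}=4^qF_q^2\lambda/8$. Hence
\[
\frac18\sum_{q\ge q_0}(2^qF_q)^2=\frac{F_{q_0}}\lambda,
\]
which equals $1/\lambda$ when $q_0=0$.

Multiplying these formulas represents $\tau$ as an integral of $|\widehat k|^2$ over the parameters $(r,V,q,t)$. Each $k$ is a smooth real function supported within $C(2^q+t)$ of the origin. Let $\tau_i$ be the part of the integral with $\max(2^q,t)\le b^i$, and put $\tau_{-1}=0$. Then $\tau_i-\tau_{i-1}$ is the spectral density of a moving average $Z_i$ of white noise, with kernel supported within $Cb^i$. The function $\sigma_i$ is the periodization of $\tau_i$.

The part of \eqref{eq:kappa} with $t>b^i$ is at most $C|\xi|^{-2}\min(1,b^{-2i}|\xi|^{-2})$. Together with the bound on $F_q$ and $\lambda\le|\xi|^2$, this gives $0\le\tau-\tau_i\le C\tau\min(1,b^{-2i}/\lambda)$. Since $\lambda$ is periodic and $\sigma$ is bounded, \eqref{eq:tail} follows. Integrating it gives $\Var Z_i\le Cb^{-i}$.
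\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete} and identification of $M_\infty$]
The Dirichlet eigenfunctions of $ND$ are
\[
e_\xi(x)=\frac2{3N}\sin\bigl(\xi_1(x_1+N)\bigr)\sin\bigl(\xi_2(x_2+N)\bigr),\qquad\xi\in\frac\pi{3N}\{1,2,\dots\}^2.
\]
Those with $\xi\in(0,\pi)^2$ restrict to an orthonormal eigenbasis of the discrete Laplacian. For a function $\rho$, let
\[
K_\rho(x,y)=\sum_{\xi\in(0,\pi)^2}\rho(\xi)e_\xi(x)e_\xi(y).
\]
The covariance of $\phi_N$ is $K_{1/\lambda}$. The covariance of $(h,\mu_x)$ is $\sum\widehat\mu(\xi)^2|\xi|^{-2}e_\xi(x)e_\xi(y)$, summed over all the frequencies. At lattice points, $e_\xi(x)e_\xi(y)$ is even and $2\pi$-periodic in each $\xi_r$, and it vanishes when $\xi_r\in\pi\ZZ$. By \eqref{eq:sigma}, the two covariances therefore differ by exactly $K_\sigma$.

Let $i=\lfloor n/2\rfloor$. The covariance of $Z_0+\dots+Z_i$ has range $Cb^i$. By the method of images, it coincides with $K_{\sigma_i}$ on $S_n$ for large $n$. By \eqref{eq:tail}, the kernel $K_{\sigma-\sigma_i}$ is positive semidefinite, with diagonal at most $CN^{-2}\sum_\xi b^{-i}|\xi|^{-1}\le Cb^{-i}$. We can thus couple $\phi_N$ with the regularization $X(x)=(h,\mu_x)+Z(x)$ so that $\phi_N-X$ is a centered Gaussian field on $S_n$, with variances at most $CN^{-1/2}$. Its supremum has sub-Gaussian norm at most $C\sqrt n\,N^{-1/4}$, and so does $M_n-M_n(0)$.

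Proposition~\ref{prop:law} and \eqref{eq:tails} now give both estimates of Theorem~\ref{thm:discrete}, after increasing $C$ to cover small $n$. By Section~\ref{sec:limit}, $M_\infty$ has the law of $\fM(h)+c_X$. For odd rules, $c_*=c_X=0$.

Finally, for every constant $t$, the laws of $h+t$ and $h$ near $\overline S$ are equivalent, and $\fM(h+t)=\fM(h)+t$. The law of $\fM(h)$ is thus equivalent to all its translates. It is then equivalent to its convolution with a Gaussian law, and so to Lebesgue measure.
\end{proof}

\end{document}
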